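# The McKay correspondence for vertex representations with an arbitrary twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenkel, Jing and Wang realized the vertex representations of affine and toroidal Lie algebras twisted by $+1$ and by $-1$ on class functions of wreath products of a finite group $\Gamma\subset SL_2(\mathbb C)$. We do this for every finite-order isometry of the McKay lattice, and we determine all submodules of the toroidal representations. When the twist is plus or minus an automorphism of the McKay graph, we show that the Fock space has a basis of irreducible twisted characters of an explicit tower of finite groups, and we compute these characters. In particular, every twisted affine Kac–Moody algebra, including $D_4^{(3)}$, is realized on characters of quaternionic reflection groups.

## 1. Introduction

### 1.1. Previous results

Let $1\ne\Gamma\subset SL_2(\mathbb C)$ be finite, and let $\Gamma_n=\Gamma\wr S_n$. The lattice $L$ of virtual characters of $\Gamma$, with the McKay form, is the affine root lattice of a simple Lie algebra $\mathfrak g$ of type ADE. Its radical is $\mathbb Z\delta$, where $\delta$ is the regular character, and $Q=L/\mathbb Z\delta$ is the root lattice of $\mathfrak g$.

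Kac–Peterson [KP] and Lepowsky [Le] attached a vertex representation to every conjugacy class of $\operatorname{Aut}Q$. For $E_8$ there are 112 classes. To my knowledge, only two twists $\theta$ have been realized through the McKay correspondence:

* $\theta=1$, on characters of $\Gamma_n$ [FJW1].
* $\theta=-1$, on spin supercharacters of $\Gamma\wr\widetilde S_n$. This is the main theorem of [FJW, §8], and the supercharacters are computed in [FJW, §9]. Jing and Wang [JW] gave a second model for the same twist.

The quantum and categorical versions [FJW2, CL, HS] and the later work on spin characters [HJ, KR] concern these same twists. The McKay–Slodowy correspondence [Sl, JWZ, Ho] produces the twisted Dynkin diagrams, but not the vertex representations. In particular, the constructions above do not reach $D_4^{(3)}$ or $D_{2j}^{(2)}$.

### 1.2. The construction

Let $\Gamma$ be any finite group, $R(\Gamma)$ its space of class functions, and $L\subset R(\Gamma)$ the lattice of virtual characters. Fix a real-valued $\xi\in L$ and put
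$$(f|g)=\frac1{|\Gamma|}\sum_{c\in\Gamma}\xi(c)\overline{f(c)}g(c).$$
On $L$ this is an integral symmetric form, whose bilinear extension we write as $(\ ,\ )$. The *McKay case* is $1\neq\Gamma\subset SL_2(\mathbb C)$ with $\xi(c)=2-\operatorname{tr}c$.

Let $\theta$ be an automorphism of $L$ preserving the form, with $\theta^k=1$. Put
$$\zeta=e^{2\pi i/k},\qquad R_m=\ker(\theta-\zeta^m)\subset R(\Gamma),\qquad \alpha^{[m]}=\sum_{j=0}^{k-1}\zeta^{-jm}\theta^j\alpha\in R_m .$$

The conjugacy class of $x\in\Gamma_n$ is determined by its cycle lengths $m_1,\dots,m_l$ and the classes of its cycle products $c_1,\dots,c_l\in\Gamma$. Define $\mathcal R_n^\theta$ to be the space of class functions on $\Gamma_n$ which, for every fixed list of cycle lengths, lie in $R_{m_1}\otimes\dots\otimes R_{m_l}$ as functions of $(c_1,\dots,c_l)$. Induction makes $\mathcal R^\theta=\bigoplus_n\mathcal R_n^\theta$ a ring.

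Define a weight and the *basic characters* by
$$w(x)=\prod_{i=1}^l\frac{\xi(c_i)}k,\qquad h_n(\alpha)(x)=\prod_{i=1}^l\alpha^{[m_i]}(c_i)\quad(\alpha\in L).$$
For $f,f'\in\mathcal R_m^\theta$ and $g\in\mathcal R^\theta_{m+n}$ put
$$\langle f,f'\rangle_\xi=\frac1{|\Gamma_m|}\sum_{x\in\Gamma_m}w(x)\overline{f(x)}f'(x),\qquad (f^\perp g)(y)=\langle f,\,g(\,\cdot\times y)\rangle_\xi .$$
Thus
$$H(\alpha,z)=\sum_{n\ge0}h_n(\alpha)z^{n/k},\qquad H^\perp(\alpha,z)=\sum_{n\ge0}h_n(\alpha)^\perp z^{-n/k}$$
are generating series of induction and restriction operators.

In the McKay case we tensor $\mathcal R^\theta$, as in [FJW], with a *ground space* $\Omega$, which is a projective representation of $Q$. On $\mathcal F=\mathcal R^\theta\otimes\Omega$ we set
$$X(\alpha,z)=H(\alpha,z)\,H^\perp(-\alpha,z)\otimes U_\alpha z^{\alpha(0)+b_\alpha}\qquad(\alpha\in L).\tag{1}$$
The operators on $\Omega$, the twisted affine algebra $\widehat{\mathfrak g}[\theta]$ and the twisted toroidal algebra $\mathfrak t[\theta]$ are defined in §3.

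### 1.3. New results

**Theorem A.** *In the McKay case, let $\theta$ be any isometry of $L$ with $\theta^k=1$, and write $\theta\delta=\iota\delta$ with $\iota=\pm1$.*

1. *The operators (1) and the Heisenberg operators (4) define a representation of $\mathfrak t[\theta]$ on $\mathcal F$, by the formulas (9). Its kernel is central.*
2. *The form $\langle\ ,\ \rangle_\xi$ is positive semidefinite. The quotient $(\mathcal R^\theta/\mathrm{rad})\otimes\Omega$ is an irreducible integrable level one module of $\widehat{\mathfrak g}[\theta]$, in its $\theta$-twisted vertex realization. Every irreducible integrable highest weight module of level one, in particular the basic one, occurs for some $\Omega$.*
3. *The algebra $Z=\operatorname{End}_{\mathfrak t[\theta]}\mathcal F$ is a polynomial ring with one generator for each $m>0$ such that $\zeta^m=\iota$. The map $I\mapsto I\mathcal F$ is a bijection from the ideals of $Z$ to the submodules of $\mathcal F$. The irreducible quotients are pairwise non-isomorphic and are parametrized by arbitrary complex sequences $(a_m)_{m>0,\ \zeta^m=\iota}$.*

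Every element of $\operatorname{Aut}Q$ lifts to a finite-order isometry of $L\cong Q\oplus\mathbb Z\delta$. So Theorem A covers all the Kac–Peterson constructions, including all 112 for $E_8$. The case $\theta=-1$ of (1) and (2) recovers the construction of [FJW] (Remark 2.2). The statement on the kernel and part (3) go beyond [FJW] in that case too.

**Theorem B**, stated in §4, concerns an arbitrary finite group $\Gamma$ and a twist $\theta=\pm\sigma$, where $\sigma$ comes from a possibly projective cyclic extension of $\Gamma$. It identifies $\mathcal R_n^\theta$ with the span of the irreducible twisted characters of a finite group, and it computes them.

**Corollary C**, in §5, applies this to every signed automorphism of every McKay graph, and hence to every twisted affine Kac–Moody algebra.

As in [FJW], the affine modules themselves are classical, and I quote their construction in §3.1. What is new is their realization by finite groups. Quantum and categorical versions are not treated here.

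## 2. The ring $\mathcal R^\theta$

In this section $\Gamma$, $\xi$ and $\theta$ are arbitrary. For class functions $f$ on $\Gamma_m$ and $g$ on $\Gamma_n$, the induction product is
$$(fg)(x)=\sum_I f(x_I)\,g(x_{I^c}).\tag{2}$$
Here $I$ runs over the unions of cycles of $x$ with $|I|=m$.

For $f\in R_m$, let $p_m(f)\in\mathcal R^\theta_m$ take the value $mf(c)$ on $m$-cycles with cycle product $c$, and vanish elsewhere.

**Proposition 2.1.** *The ring $\mathcal R^\theta$ is the symmetric algebra on $\bigoplus_{m>0}p_m(R_m)$. The operator $p_m(f)^\perp$ is the derivation determined by*
$$p_m(f)^\perp p_{m'}(g)=\delta_{mm'}\,\tfrac mk\,(f|g).\tag{3}$$
*For $\alpha\in L$ and $m>0$ define*
$$\alpha(-\tfrac mk)=\tfrac1kp_m(\alpha^{[m]}),\qquad \alpha(\tfrac mk)=\tfrac1kp_m(\alpha^{[m]})^\perp,\tag{4}$$
*and extend $\mathbb C$-linearly in $\alpha$. Then for nonzero $n,n'\in\frac1k\mathbb Z$,*
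$$(\theta\alpha)(n)=e^{-2\pi in}\alpha(n),\qquad[\alpha(n),\beta(n')]=n\,\delta_{n+n',0}\,\frac1k\sum_{j=0}^{k-1}e^{2\pi ijn}(\theta^j\alpha,\beta).\tag{5}$$
*Moreover, with sums over positive $n\in\frac1k\mathbb Z$,*
$$H(\alpha,z)=\exp\sum_{n>0}\alpha(-n)\frac{z^n}n,\qquad H^\perp(\alpha,z)=\exp\sum_{n>0}\alpha(n)\frac{z^{-n}}n.\tag{6}$$

*Proof.* By (2), the product $p_{m_1}(f_1)\cdots p_{m_l}(f_l)$ is supported on elements with cycle lengths $m_1,\dots,m_l$. There it is a nonzero multiple of the symmetrization of $f_1\otimes\dots\otimes f_l$ over cycles of equal length. This gives the first assertion.

A fraction $1/m$ of the elements of $\Gamma_m$ are $m$-cycles, and their cycle products are equidistributed in $\Gamma$. If $x_{m,c}$ is an $m$-cycle with product $c$, it follows that
$$(p_m(f)^\perp g)(y)=\frac1{k|\Gamma|}\sum_{c\in\Gamma}\xi(c)\overline{f(c)}\,g(x_{m,c}\times y).$$
This is a derivation, because in (2) the added cycle lies either in $I$ or in $I^c$. It also gives (3). The relations (5) follow from $(\theta\alpha)^{[m]}=\zeta^m\alpha^{[m]}$ and
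$$(\alpha^{[m]}|\beta^{[m]})=k\sum_j\zeta^{jm}(\theta^j\alpha,\beta)\qquad(\alpha,\beta\in L).$$

By (2), if $g$ is supported on single cycles, the value of $\exp g$ at $x$ is the product of the values of $g$ on the cycles of $x$. This gives the first formula in (6).

Finally, $w(x\times y)=w(x)w(y)$. By Frobenius reciprocity, $f^\perp$ is therefore adjoint to multiplication by $f$, and $(fg)^\perp=g^\perp f^\perp$. So the second formula in (6) follows from the first. ∎

By (6), the $h_n(\gamma)$ with $\gamma$ irreducible generate $\mathcal R^\theta$.

The basic characters are $\mathbb Z[\zeta]$-combinations of characters. Indeed, let $V=\bigoplus_{j\in\mathbb Z/k}V_j$ be a graded $\Gamma$-supermodule in which $V_j$ has supercharacter $\theta^{-j}\alpha$. Then $h_n(\alpha)(x)$ is the supertrace of $\zeta^{\deg}x$ on $V^{\otimes n}$.

**Remark 2.2.** For $k=1$ we obtain the ring and the operators of [FJW1]. For $k=2$ and $\theta=-1$, the ring $\mathcal R^\theta$ consists of the functions supported on classes $\rho$ all of whose cycles are odd. In the notation of [FJW], send a spin super class function $f$ to the function $\rho\mapsto2^{l(\rho)/2}f(D_\rho^+)$. This is an isomorphism $R_\Gamma^-\to\mathcal R^{-1}$. It sends $\sigma_n(\gamma)$ to $p_n(\gamma)$, and the normalized basic spin character $2^{\bar n/2}\chi_n(\gamma)$ to $h_n(\gamma)$. The vertex operators of [FJW] become (1), up to constants, powers of $z$ and the substitution $z\mapsto z^{1/2}$.

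## 3. Proof of Theorem A

### 3.1. The classical input

Put $\mathfrak h=\mathbb C\otimes Q$, and write $\theta$ also for the induced isometry of $Q$. Construct $\mathfrak g=\mathfrak h\oplus\bigoplus\mathbb CE_\alpha$ as usual from a bimultiplicative sign $\varepsilon$ with $\varepsilon(\alpha,\alpha)=(-1)^{(\alpha,\alpha)/2}$. There is a function $\eta:Q\to\{\pm1\}$, trivial on $Q^\theta$, such that
$$\eta(\alpha)\eta(\beta)\varepsilon(\alpha,\beta)=\eta(\alpha+\beta)\varepsilon(\theta\alpha,\theta\beta).$$
Then $\hat\theta E_\alpha=\eta(\alpha)E_{\theta\alpha}$ lifts $\theta$ to $\mathfrak g$, and $\hat\theta^{2k}=1$.

The algebra $\widehat{\mathfrak g}[\theta]$ is spanned by a central element $\mathbf c$ and the elements $xt^n$ with $n\in\frac1{2k}\mathbb Z$ and $\hat\theta x=e^{-2\pi in}x$. Its bracket is
$$[xt^n,yt^{n'}]=[x,y]t^{n+n'}+n\delta_{n+n',0}(x,y)\mathbf c.$$
If $\mathfrak g$ has type $X_N$, then $\widehat{\mathfrak g}[\theta]$ has type $X_N^{(r)}$, where $r$ is the order of $\theta$ in $\operatorname{Aut}Q$ modulo the Weyl group [K, Theorem 8.5].

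Let $\beta_0$ denote the projection of $\beta\in\mathfrak h$ to $\mathfrak h^\theta$, and put $b_\alpha=\frac12((\alpha_0,\alpha_0)-(\alpha,\alpha))$. A *ground space* is a space $\Omega$ carrying commuting diagonalizable operators $\beta(0)$, which depend linearly on $\beta_0$, and invertible operators $U_\alpha$ for $\alpha\in Q$. It is required to be irreducible under these operators and to satisfy
$$[\beta(0),U_\alpha]=(\beta_0,\alpha)U_\alpha,\qquad U_{\theta\alpha}=\eta(\alpha)U_\alpha e^{2\pi i(b_\alpha+\alpha(0))},$$
$$U_\alpha U_\beta=\varepsilon(\alpha,\beta)\,k^{(\alpha,\beta)}\prod_{j=1}^{k-1}(1-\zeta^j)^{-(\theta^j\alpha,\beta)}\;U_{\alpha+\beta}.$$
For $\alpha\in L$, the symbols $E_\alpha$, $U_\alpha$, $b_\alpha$ and $\alpha(0)$ refer to the image of $\alpha$ in $Q$.

**Known theorem** ([KP], [Le], [BK, §4]; see [Li] for the passage between twisted vertex algebra modules and affine modules). *Ground spaces exist. Let $\mathcal S$ be the Fock space of the relations (5) for $\mathfrak h$. On $M=\mathcal S\otimes\Omega$ put $Y(\beta,z)=\sum_n\beta(n)z^{-n-1}$ for $\beta\in\mathfrak h$, and*
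$$Y(E_\alpha,z)=\exp\Big(\sum_{n>0}\alpha(-n)\frac{z^n}n\Big)\exp\Big(-\sum_{n>0}\alpha(n)\frac{z^{-n}}n\Big)U_\alpha z^{\alpha(0)+b_\alpha}.$$
*Then $Y(\hat\theta x,z)=Y(x,e^{2\pi i}z)$. The assignment $xt^n\mapsto\operatorname{Res}_zz^nY(x,z)$, $\mathbf c\mapsto1$ makes $M$ an irreducible integrable highest weight $\widehat{\mathfrak g}[\theta]$-module of level one. All such modules arise in this way.*

In [BK], $k$ is the order of $\theta$ on $Q$. The formulas do not change when $k$ is replaced by a multiple.

### 3.2. The toroidal algebra

Let $\ell_0(\alpha)$ be the multiplicity of the trivial character in $\alpha$, and put $\ell=\frac1k\sum_j\iota^j\ell_0\circ\theta^j$. Then
$$\ell(\delta)=1,\qquad\ell\circ\theta=\iota\ell,\qquad \ell(L)\subset\tfrac1k\mathbb Z.$$
So $R(\Gamma)=\ker\ell\oplus\mathbb C\delta$ is a $\theta$-stable decomposition. We identify $\ker\ell$ with $\mathfrak h$.

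Let $\mathcal A=\mathbb C[s^{\pm1/k},t^{\pm1/2k}]$. Give $(\mathfrak g\otimes\mathcal A)\oplus(\mathcal A\,ds+\mathcal A\,dt)/d\mathcal A$ the bracket
$$[xf,yg]=[x,y]fg+(x,y)\,g\,df,\tag{7}$$
with the differential forms central. Let $\mathfrak t$ be the subalgebra spanned by
$$E_\alpha s^{\ell(\alpha)}t^n,\qquad\beta s^at^n,\qquad s^at^n\frac{dt}t,\qquad s^at^n\frac{ds}s,$$
where $\alpha\in L$ has norm 2, $\beta\in\mathfrak h$, $a\in\mathbb Z$ and $n\in\frac1{2k}\mathbb Z$.

This is the usual toroidal algebra [MRY] in the variables $s$ and $t^{1/2k}$. To see this, choose a splitting $L=Q\oplus\mathbb Z\delta$ and extend $\mu=\ell|_Q$ linearly to $\mathfrak h$. By (7), the maps $E_\alpha f\mapsto E_\alpha s^{\mu(\alpha)}f$ and $\beta f\mapsto\beta f+\mu(\beta)f\,ds/s$, together with the identity on forms, give an isomorphism from the usual algebra onto $\mathfrak t$.

Let $\Theta$ act by $\hat\theta$ on $\mathfrak g$, and by $s^a\mapsto s^{\iota a}$, $t^n\mapsto e^{2\pi in}t^n$ on functions and forms. It preserves $\mathfrak t$, and $\Theta^{2k}=1$. The *twisted toroidal algebra* is
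$$\mathfrak t[\theta]=\mathfrak t^\Theta.$$

Building toroidal modules from affine modules and a null boson goes back to [MRY]; see [BKi] for twists acting only on $\mathfrak g$. Here $\Theta$ may also invert $s$.

### 3.3. The proof

By Proposition 2.1 and the decomposition $R(\Gamma)=\mathfrak h\oplus\mathbb C\delta$,
$$\mathcal R^\theta=\mathcal S\otimes Z,\qquad Z:=\mathbb C[\,p_m(\delta):\zeta^m=\iota\,],\qquad\mathcal F=M\otimes Z.$$
Since $\delta$ is in the radical, $\delta(n)=0$ for $n\ge0$. Put
$$\Phi(z)=H(\delta,z)\in1+z^{1/k}Z[[z^{1/k}]].$$
Its rational powers are defined, and its coefficients generate $Z$. Write $\beta(z)=\sum_n\beta(n)z^{-n-1}$ for $\beta\in R(\Gamma)$. Decomposing $\alpha$ along $\mathfrak h\oplus\mathbb C\delta$ in (6) gives, for $(\alpha,\alpha)=2$ and $a\in\mathbb Z$,
$$\begin{gathered}X(\alpha,z)=Y(E_\alpha,z)\Phi(z)^{\ell(\alpha)},\qquad X(a\delta,z)=\Phi(z)^a,\\ \delta(z)=\Phi'(z)/\Phi(z),\qquad\Phi(e^{2\pi i}z)=\Phi(z)^\iota.\end{gathered}\tag{8}$$

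**The action.** Define a linear map $\varrho:\mathfrak t\to\operatorname{End}\mathcal F$ by
$$\begin{aligned}E_\alpha s^{\ell(\alpha)}t^n&\mapsto\operatorname{Res}_zz^nX(\alpha,z),&\beta s^at^n&\mapsto\operatorname{Res}_zz^n\beta(z)X(a\delta,z),\\ s^at^n\tfrac{dt}t&\mapsto\operatorname{Res}_zz^{n-1}X(a\delta,z),&s^at^n\tfrac{ds}s&\mapsto\operatorname{Res}_zz^n\delta(z)X(a\delta,z).\end{aligned}\tag{9}$$
By (8), $\varrho(xf)=\operatorname{Res}_zY(x,z)f(\Phi(z),z)$, and $\varrho$ sends a form to the residue of its pullback along $s=\Phi(t)$. So $\varrho$ kills exact forms and is well defined. Also $\varrho\circ\Theta=\varrho$, because a residue is unchanged by $z\mapsto e^{2\pi i}z$. Averaging over $\Theta$ shows that $\varrho(\mathfrak t[\theta])=\varrho(\mathfrak t)$.

The substitution $s^a\mapsto\Phi(t)^a$ is a ring homomorphism $\mathcal A\to Z((t^{1/2k}))$ compatible with differentials. By the last identity in (8), it commutes with $\Theta$, where $\Theta$ acts trivially on $Z$. It therefore induces a Lie algebra homomorphism
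$$\mathfrak t[\theta]\longrightarrow\big(\mathfrak g\otimes Z((t^{1/2k}))\big)^\Theta\oplus Z\mathbf c,$$
where the target has the cocycle $(x,y)\operatorname{Res}(g\,df)$. The target acts on $M\otimes Z$, since each vector of $M$ is killed by all $xt^n$ with $n\gg0$. The composite action is $\varrho$. So $\varrho$ is a representation of $\mathfrak t[\theta]$.

**The kernel.** Suppose that $\sum_ix_if_i+\varphi\in\mathfrak t[\theta]$ acts as zero, where $(x_i)$ is a basis of $\mathfrak g$ and $\varphi$ is a form. Choose $m>0$ with $\zeta^m=\iota$, and specialize $Z\to\mathbb C$ so that $\Phi=\exp(t^{m/k})$. Then the element $\sum_ix_if_i(\Phi,t)$ of $\mathfrak l=\mathfrak g((t^{1/2k}))^\Theta$ acts on $M$ by a scalar.

The elements of $\mathfrak l$ acting by scalars form a proper ideal $\mathfrak i$ over $\mathbb C$. By Galois descent, $\mathfrak l$ is a form of $\mathfrak g$ over $\mathbb C((t))$, so it is simple over that field. The subspace $[\mathfrak l,\mathfrak i]\subset\mathfrak i$ is an ideal over $\mathbb C((t))$, and so it is zero. Hence $\mathfrak i=0$ and every $f_i(\Phi,t)$ vanishes. Since $\exp(t^{m/k})$ is transcendental over $\mathbb C(t)$, every $f_i$ is zero. This proves part 1.

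**The affine quotient.** The form $(\ |\ )$ is positive definite on $\mathfrak h$ and has radical $\mathbb C\delta$. By (3) and adjointness, $\langle\ ,\ \rangle_\xi$ is positive definite on $\mathcal S$, and its radical is the ideal generated by the $p_m(\delta)$. The quotient of $\mathcal F$ is thus $M$. On it $\Phi=1$, so $X(\alpha,z)=Y(E_\alpha,z)$ by (8). Part 2 now follows from §3.1.

**Submodules.** The coefficients of $\Phi=X(\delta,z)$ lie in $\varrho(\mathfrak t[\theta])$, so every submodule $N$ is $Z$-stable. For $v\in N$, each coefficient of
$$Y(E_\alpha,z)v=\Phi(z)^{-\ell(\alpha)}X(\alpha,z)v$$
is a finite sum of elements of $N$. So $N$ is also stable under $\widehat{\mathfrak g}[\theta]$ acting on $M$. In the same way, every endomorphism of $\mathcal F$ commutes with $Z$ and with $\widehat{\mathfrak g}[\theta]$.

The module $M$ is irreducible of countable dimension, so its endomorphisms are scalars. Hence $N=M\otimes I$ for a unique subspace $I\subset Z$, which must be an ideal, and $\operatorname{End}_{\mathfrak t[\theta]}\mathcal F=Z$. Conversely, every ideal gives a submodule.

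Since $Z$ has countable dimension, its maximal ideals are the kernels of the evaluations $p_m(\delta)\mapsto a_m\in\mathbb C$. Different evaluations give different central characters of $\mathfrak t[\theta]$, and so non-isomorphic quotients. This proves part 3. ∎

## 4. Bases of irreducible characters

### 4.1. The groups

Let $\Gamma$ be any finite group. Fix the following data:

* a finite group $G$ with a surjection $\deg:G\to\mathbb Z/k$ whose kernel is $\Gamma$;
* a twisted group algebra $B=\bigoplus_{g\in G}\mathbb Cu_g$, whose cocycle is trivial on $\Gamma\times\Gamma$ and takes values in a finite group $\boldsymbol\mu\ni-1$ of roots of unity;
* a sign $\nu$ with $\nu^k=1$.

Assume that $\xi$ is $G$-invariant. Choose $u=u_g$ with $\deg g=1$. Regard class functions as linear forms on $\mathbb C\Gamma$, and put
$$(\sigma f)(a)=f(uau^{-1}),\qquad\theta=\nu\sigma,\qquad\omega=\nu\zeta.$$
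Then $\sigma$ permutes the irreducible characters of $\Gamma$, and $\theta$ is an isometry with $\theta^k=1$.

Call an element of degree $j$ *odd* if $\nu^j=-1$. Tensor products and permutations follow the Koszul sign rule.

In $B_n=B^{\otimes n}\rtimes S_n$, the elements $c(u_{g_1}\otimes\dots\otimes u_{g_n})\pi$ with $c\in\boldsymbol\mu$ and $\pi\in S_n$ form a finite central extension $\widetilde G_n$ of $G\wr S_n$. Let $\widetilde K_n$ be the kernel of the total degree. It contains $\Gamma_n$ and is a central extension of
$$K_n=\{(g_1,\dots,g_n;\pi)\in G\wr S_n:\ g_1\cdots g_n\in\Gamma\}.$$
Call a function $F$ *spin* if $F(cx)=cF(x)$ for all $c\in\boldsymbol\mu$. If $\nu=1$ and $B=\mathbb CG$, the spin characters of $\widetilde K_n$ are just the ordinary characters of $K_n$.

Put $T_0=\mathbb C$. For $n\ge1$, let $T_n$ be the space of spin functions $F$ on $\widetilde K_n$ such that
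$$F(yxy^{-1})=\omega^{\deg y}F(x)\qquad(y\in\widetilde G_n).$$
Extend $\xi$ by zero to $G$, and give $T_n$ the form
$$\langle F,F'\rangle_\xi=\frac1{|\widetilde G_n|}\sum_{x\in\widetilde K_n}\overline{F(x)}F'(x)\prod_i\xi(c_i),\tag{10}$$
where the $c_i\in G$ are the cycle products of $x$.

Write $u$ also for $u\otimes1\otimes\dots\otimes1$. For an irreducible spin character $\chi$ of $\widetilde K_n$, put
$$\chi_j(x)=\chi(u^{-j}xu^j),\qquad t_\chi=\#\{j\in\mathbb Z/k:\chi_j=\chi\},\qquad\widetilde\chi=\sum_{j\in\mathbb Z/k}\omega^j\chi_j .$$
We call the nonzero $\widetilde\chi$, with one $\chi$ chosen in each $u$-orbit, the *irreducible twisted characters*. Changing $\chi$ within its orbit multiplies $\widetilde\chi$ by a root of unity.

For $k=2$ and $\nu=-1$ these are the irreducible supercharacters of $B_n$. For $k=2$ and $\nu=1$ they are the usual difference characters.

### 4.2. The character formula

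For each $\sigma$-orbit $O$ of irreducible characters of $\Gamma$, choose $\gamma_O\in O$. Call $O$ *positive* or *negative* according to the sign $\nu^{|O|}$. Put $\kappa_O=k/|O|$ if $O$ is positive, and $\kappa_O=k/(2|O|)$ if $O$ is negative.

Let $\mathcal P_n$ be the set of families of partitions $\lambda=(\lambda(O))_O$ such that $\sum_O\kappa_O|\lambda(O)|=n$ and $\lambda(O)$ is strict for negative $O$. Let $l^-(\lambda)$ be the total number of parts over the negative orbits.

Define $\psi_\rho^{\pm,\mu}$ by the expansions of the Schur functions and the Schur $Q$-functions in power sums:
$$s_\mu=\sum_\rho z_\rho^{-1}\psi_\rho^{+,\mu}p_\rho,\qquad Q_\mu=\sum_{\rho\text{ with odd parts}}2^{l(\rho)}z_\rho^{-1}\psi^{-,\mu}_\rho p_\rho .$$

**Theorem B.**

1. *Functions in $T_n$ vanish outside the $\widetilde G_n$-conjugates of $\boldsymbol\mu\Gamma_n$. Restriction to $\Gamma_n$ is an isomorphism $T_n\cong\mathcal R_n^\theta$ preserving $\langle\ ,\ \rangle_\xi$. The product corresponds to induction of graded modules, and $h_n(\gamma)$ is the twisted character of $(B\otimes_{\mathbb C\Gamma}V_\gamma)^{\otimes n}$, where $V_\gamma$ affords $\gamma$.*
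2. *The irreducible twisted characters form a basis of $T_n$, indexed by $\mathcal P_n$. Up to a root of unity independent of $x$, the one indexed by $\lambda$ is given on $x\in\Gamma_n$ by*
$$\widetilde\chi^\lambda(x)=\sqrt{t_\chi\,2^{-l^-(\lambda)}}\ \sum_\phi\ \prod_O\psi^{\pm,\lambda(O)}_{\rho_O}\ \prod_i\gamma_{\phi(i)}^{[m_i]}(c_i).\tag{11}$$
*Here $\pm$ is the sign of $O$. The sum is over the maps $\phi$ from the cycles of $x$ to the orbits such that each $\rho_O=(m_i/\kappa_O:\phi(i)=O)$ is a partition of $|\lambda(O)|$, with odd parts if $O$ is negative.*
3. *We have $t_\chi=2$ if $k\equiv2\pmod4$ and $l^-(\lambda)$ is odd, and $t_\chi=1$ otherwise. If $\omega=1$, the root of unity in (11) is $1$.*

Three cases of (11) are known. For $k=1$ it is Specht's formula. For $G=\Gamma\times\mathbb Z/2$ and $\nu=-1$ it is the supercharacter table of [JW], the counterpart of [FJW, §9]. For cyclic $G$ and $\nu=1$ it gives difference characters of the complex reflection groups $G(m,p,n)$; see [St].

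The proof follows the Frobenius–Schur method used in [FJW]: construct integral vectors of norm one. The main additional step is the divisibility in Lemma 4.3, whose odd operators extend those of Sergeev [Se].

### 4.3. Proof of part 1

**Lemma 4.1.** *The support assertion holds, and restriction is an isometric injection $T_n\to\mathcal R_n^\theta$.*

*Proof.* Let $F\in T_n$ and $x\in\widetilde K_n$. Write $x=x_1\cdots x_l$, where $x_i$ is supported on the $i$-th cycle and has degree $d_i$. Since $\sum d_i=0$, the sign rule gives $x_ixx_i^{-1}=\nu^{d_i}x$. Therefore $\nu^{d_i}F(x)=\omega^{d_i}F(x)$.

If $F(x)\neq0$, then $\zeta^{d_i}=1$ for every $i$. So all cycle products lie in $\Gamma$, and $x$ is conjugate into $\boldsymbol\mu\Gamma_n$. This proves the support assertion and injectivity.

Now let $x\in\Gamma_n$ have a cycle of length $m$ with entries $(a,1,\dots,1)$. Fix the other cycles and write $F(x)=f(a)$. Let $y$ have $u$ in every position of this cycle and $1$ elsewhere. Rotating the cycle multiplies $y$ by $\nu^{m-1}$. So conjugation by $y$ gives $\nu^{m-1}\sigma f=\omega^mf$, that is, $\theta f=\zeta^mf$. Hence the restriction of $F$ lies in $\mathcal R_n^\theta$.

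The summand of (10), extended by zero, is a class function on $G\wr S_n$. It vanishes unless all cycle products lie in $\Gamma$. For a fixed permutation with $l$ cycles, the cycle products are equidistributed in $G^l$ as the entries range over $G^n$, and likewise for $\Gamma$. So the average over $G^n$ is $k^{-l}$ times the average over $\Gamma^n$. This is exactly the factor $k^{-l}$ in $w$. ∎

The space $T_n$ is the $\omega$-eigenspace of conjugation by $u$ on the spin class functions of $\widetilde K_n$. This operator permutes the irreducible spin characters, so the irreducible twisted characters form a basis of $T_n$.

We have $\widetilde\chi\ne0$ if and only if $\omega^{k/t_\chi}=1$. The order of $\omega$ is $k/2$ if $\nu=-1$ and $k\equiv2\pmod 4$, and it is $k$ otherwise. So when $\widetilde\chi\neq0$, we have $t_\chi\le2$ in the first case and $t_\chi=1$ in the second.

For $\xi=1$, the weight in (10) is $1$ on the support of $T_n$. The orthogonality relations then show that the functions
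$$\widehat\chi=\widetilde\chi/\sqrt{t_\chi}$$
form an orthonormal basis of $T_n$ for $\langle\ ,\ \rangle_1$.

Let $N=\bigoplus_{j\in\mathbb Z/k}N_j$ be a finite-dimensional graded $B_n$-module. Its *twisted character* is
$$\tau_N(x)=\sum_j\omega^j\operatorname{tr}(x|N_j)\qquad(x\in\widetilde K_n).$$
Since $N_j=u^jN_0$, this is the sum of the $\widetilde\chi$ over the irreducible constituents $\chi$ of $N_0$. Every $\widetilde\chi$ arises in this way, by inducing $\chi$ to $\widetilde G_n$. So the $\tau_N$ span $T_n$.

For graded modules $N$ and $N'$ over $B_m$ and $B_n$, put
$$N\circ N'=B_{m+n}\otimes_{B_m\otimes B_n}(N\otimes N').$$
Coset representatives can be taken in $S_{m+n}$. So as a graded $\Gamma_{m+n}$-module, $N\circ N'$ is induced from $\Gamma_m\times\Gamma_n$. Hence $\tau_{N\circ N'}=\tau_N\tau_{N'}$ in $\mathcal R^\theta$.

Let $V=B\otimes_{\mathbb C\Gamma}V_\gamma$. Its component $V_j$ has character $\sigma^{-j}\gamma$. An $m$-cycle with product $c$ permutes the summands $V_{j_1}\otimes\dots\otimes V_{j_m}$ of $V^{\otimes m}$, and fixes only the summands $V_j^{\otimes m}$. On these it carries the Koszul sign $\nu^{j(m-1)}$. Its twisted trace is therefore
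$$\sum_j\omega^{jm}\nu^{j(m-1)}(\sigma^{-j}\gamma)(c)=\sum_j\zeta^{jm}(\theta^{-j}\gamma)(c)=\gamma^{[m]}(c).$$
So $\tau_{V^{\otimes n}}=h_n(\gamma)$.

The image of $\bigoplus T_n$ is thus a subring containing generators of $\mathcal R^\theta$, so it is all of $\mathcal R^\theta$. This proves part 1. From now on we identify $T_n$ with $\mathcal R_n^\theta$.

### 4.4. Proof of parts 2 and 3

Take $\xi=1$. Let $O$ be an orbit of size $d$, and put $r=k/d$, $\gamma=\gamma_O$ and $\kappa=\kappa_O$.

Since $\theta^d\gamma=\nu^d\gamma$, we have $\gamma^{[m]}\ne0$ exactly when $\zeta^{dm}=\nu^d$. This means that $m=\kappa a$, with $a$ odd if $O$ is negative. In that case $(\gamma^{[m]}|\gamma^{[m]})=r^2d$. Put
$$P_a^O=\tfrac1r\,p_{\kappa a}(\gamma^{[\kappa a]}).$$
By Proposition 2.1, the $P_a^O$ are mutually orthogonal free generators of $\mathcal R^\theta$. Their squared norms and the basic characters are as follows.

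| $O$ | $\langle P^O_a,P^O_a\rangle_1$ | $\sum_ah_{\kappa a}(\gamma)y^a$ |
|---|---|---|
| positive | $a$ | $\exp\sum_aP_a^Oy^a/a$ |
| negative | $a/2$ | $\exp\sum_{a\text{ odd}}2P_a^Oy^a/a$ |

Regard the $P_a^O$ as power sums. Then $h_{\kappa a}(\gamma)$ is the complete symmetric function $h_a^O$ if $O$ is positive, and Schur's function $q_a^O$ if $O$ is negative. By (3), the scalar products are the standard ones of [M, I.4 and III.8]. Hence the elements
$$\mathbf s_\lambda=\prod_{O\text{ positive}}s^O_{\lambda(O)}\prod_{O\text{ negative}}2^{-l(\lambda(O))/2}Q^O_{\lambda(O)}\qquad(\lambda\in\mathcal P_n)$$
form a second orthonormal basis of $T_n$.

Let $\mathcal O$ be the ring of all cyclotomic integers, which contains $\sqrt2$. Let $\mathcal L_n$ be the $\mathcal O$-span of the $\widehat\chi$. It contains every $\tau_N$. We will show that it contains $\mathbf s_\lambda$.

**Lemma 4.2.** *Let $O$ be negative, $a\ge1$ and $n=\kappa a$. There is a graded $B_n$-module $W$ with $\tau_W=q_a^O$ which carries operators $C_j$, for odd $j\in\mathbb Z/r$, with the following properties. The operator $C_j$ has degree $jd$ and supercommutes with $B_n$, and*
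$$C_iC_j+C_jC_i=2n\,\delta_{i+j,0}.$$

*Proof.* Here $\nu=-1$, $d$ is odd and $r$ is even. Since $V_d\cong V_0$ as $\Gamma$-modules, Frobenius reciprocity gives a $B$-linear automorphism of $V$ of degree $d$. Composing it with the parity operator gives an automorphism $J$ of degree $d$ that supercommutes with $B$. The map $J^r$ is $B$-linear of degree $0$, so it is a scalar by Schur's lemma on $V_0$. Rescale $J$ so that $J^r=1$.

Let $J_1,\dots,J_n$ be the anticommuting copies of $J$ acting on $V^{\otimes n}$. For every $j\in\mathbb Z/r$ put $C_j=\sum_bJ_b^j$. This operator has degree $jd$ and supercommutes with $B_n$. For even $j$ it is diagonalizable and commutes with every $C_i$. For odd $i$ and $j$ we have $C_iC_j+C_jC_i=2C_{i+j}$.

Let $W$ be the common kernel of the $C_j$ with $j$ even and nonzero. The stated relations hold on $W$.

It remains to see that passing to these kernels, one at a time, does not change the twisted character. At each step the module is the direct sum of the graded submodules $\ker C_j$ and $N=\operatorname{im}C_j$. On $N$, the operator $C_j$ is an automorphism of degree $jd$, so $\tau_N=\omega^{jd}\tau_N$. Since $\omega^{jd}=\zeta^{jd}\neq1$, we get $\tau_N=0$. ∎

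**Lemma 4.3.** *Let $f\in T_n$ be a product of $l$ factors $q_a^O$, with $a\ge1$ and $O$ negative, and of any number of factors $h_a^O$ with $O$ positive. Then $f\in2^{l/2}\mathcal L_n$.*

*Proof.* The case $l=0$ is clear, so let $l\ge1$. Write $f=\tau_N$, where $N$ is a $\circ$-product of modules $W$ from Lemma 4.2 and of tensor powers $V^{\otimes m}$.

Extend the operators $C_j$ of each factor $W$ to $N$ by the sign rule. Operators from different factors anticommute. Together they span a graded nondegenerate quadratic space $E$, concentrated in odd degrees, whose form pairs degree $i$ with degree $-i$. The Clifford algebra of $E$ acts on $N$ and supercommutes with $B_n$.

For odd $j\in\mathbb Z/r$, the numbers $\zeta^{jd}=-\omega^{jd}$ are the roots of $y^{r/2}+1$. Hence $\prod_{j\text{ odd}}(1+\omega^{jd})=2$. Taking the product over a homogeneous basis of $E$ gives
$$\prod_v(1+\omega^{\deg v})=2^l.\tag{12}$$

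Choose a graded Witt decomposition $E=(E^+\oplus E^-)\perp E^0$, with $E^\pm$ isotropic and dual to each other, and $\dim E^0\le1$. If $E^0\ne0$, it has degree $k/2$. Then $k/2$ is odd and $\omega^{k/2}=1$.

Let $N'$ be the common kernel of $E^-$, which is a graded $B_n$-submodule. The Clifford algebra of $E^+\oplus E^-$ is the matrix algebra $\operatorname{End}(\bigwedge E^+)$. Therefore $N\cong\bigwedge E^+\otimes N'$ as graded $\widetilde K_n$-modules, and
$$\tau_N=c\,\tau_{N'},\qquad c=\prod_v(1+\omega^{\deg v}),$$
where $v$ now runs over a homogeneous basis of $E^+$. By (12), $c\bar c=2^{l-\dim E^0}$. Also $c/\bar c=\prod_v\omega^{\deg v}$ is a root of unity. So $c$ is a root of unity times $2^{(l-\dim E^0)/2}$. This finishes the proof if $E^0=0$.

Otherwise, a generator of $E^0$ gives an isomorphism $N_0'\cong N'_{k/2}$ of $\widetilde K_n$-modules. So $\chi$ and $\chi_{k/2}$ have the same multiplicity in $N_0'$. If they are distinct, each such pair contributes $2\widetilde\chi$ to $\tau_{N'}$. If they are equal, then $\widetilde\chi$ is $0$ or $\sqrt2\,\widehat\chi$. Thus $\tau_{N'}\in\sqrt2\,\mathcal L_n$, as required. ∎

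By the Jacobi–Trudi identity, $s_\mu$ is an integral polynomial in the $h_a$. By [M, III.8], $Q_\mu$ is the Pfaffian of the elements $Q_{(\mu_i,\mu_j)}$, where a zero part is appended if $l(\mu)$ is odd, and
$$Q_{(a,b)}=q_aq_b+2\sum_{i=1}^b(-1)^iq_{a+i}q_{b-i}.$$
It follows that $2^{-l(\mu)/2}Q_\mu$ is a polynomial over $\mathbb Z[\sqrt2]$ in the elements $q_a/\sqrt2$ with $a\geq1$. Lemma 4.3 now gives
$$\mathbf s_\lambda=\sum_\chi a_\chi\widehat\chi,\qquad a_\chi\in\mathcal O,\qquad\sum_\chi|a_\chi|^2=1.$$

Complex conjugation commutes with the automorphisms of a cyclotomic field. So every Galois conjugate of every $a_\chi$ has modulus at most $1$. By Kronecker's theorem, each nonzero $a_\chi$ is a root of unity, and hence exactly one $a_\chi$ is nonzero. The two orthonormal bases therefore agree up to roots of unity.

We now compute the values. On a cycle of length $\kappa a$ with product $c$, the function $P_a^O/a$ (for positive $O$) or $2P^O_a/a$ (for negative $O$) takes the value $\gamma^{[\kappa a]}(c)$. By (2), the function $z_\rho^{-1}P_\rho^O$, respectively $2^{l(\rho)}z_\rho^{-1}P^O_\rho$, takes the value $\prod_i\gamma^{[m_i]}(c_i)$ on elements with cycle lengths $\kappa\rho$, and vanishes elsewhere. Multiplying over the orbits by (2) gives (11). This proves part 2.

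For part 3, the value of $t_\chi$ is in question only when $\nu=-1$ and $k\equiv2\pmod4$. Both $\widetilde\chi^\lambda$ and $2^{l^-(\lambda)/2}\mathbf s_\lambda$ are $\mathbb Z[\zeta]$-combinations of characters of $\Gamma_n$. So their ratio lies in $\mathbb Q(\zeta)$. This ratio is a root of unity times $\sqrt{t_\chi2^{-l^-(\lambda)}}$. Since $2$ is unramified in $\mathbb Q(\zeta)$, the number $t_\chi2^{-l^-(\lambda)}$ is an even power of $2$. This determines $t_\chi$.

If $\omega=1$, then $k=1$ or $(k,\nu)=(2,-1)$. Every $\kappa_O$ is then $1$, and $\gamma_O^{[1]}$ is $\gamma_O$ or $\gamma_O+\sigma\gamma_O$. The numbers $\psi^{\pm,\mu}_{(1,\dots,1)}$ count standard tableaux, ordinary or shifted, so they are positive. Thus both $\mathbf s_\lambda$ and $\widehat\chi$ are positive at the identity, and the root of unity is $1$. ∎

## 5. All twisted affine algebras

We return to the McKay case.

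**Corollary C.**

1. *Let $\theta$ be plus or minus an automorphism of the McKay graph. For suitable $k$, $G$, $B$ and $\nu$, the representations of Theorem A are realized on $\bigoplus_nT_n\otimes\Omega$ and on its quotient by the radical of (10). The irreducible twisted characters (11) form a basis of $T_n$.*
2. *The basic representation of every twisted affine Kac–Moody algebra arises in this way from ordinary characters of the groups $K_n$, with $\nu=1$, $B=\mathbb CG$ and $\Gamma\triangleleft G\subset SL_2(\mathbb C)$ as in the following table.*

| Type | $\Gamma$ | $G$ | $k$ |
|---|---|---|---|
| $A_{2l}^{(2)}$, $l\ge1$ | cyclic, order $2l+1$ | binary dihedral, order $8l+4$ | 4 |
| $A_{2l-1}^{(2)}$, $l\ge2$ | cyclic, order $2l$ | binary dihedral, order $4l$ | 2 |
| $D_{l+1}^{(2)}$, $l\ge3$ | binary dihedral, order $4l-4$ | binary dihedral, order $8l-8$ | 2 |
| $E_6^{(2)}$ | binary tetrahedral | binary octahedral | 2 |
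| $D_4^{(3)}$ | quaternion, order $8$ | binary tetrahedral | 3 |

In these cases $K_n\subset Sp_{2n}(\mathbb C)$ is an imprimitive quaternionic reflection group [Co]. On the support of $T_n$, the weight in (10) is $\det(1-x\,|\,\mathbb C^{2n})$.

*Proof.* In each row of the table, conjugation by a generator of $G/\Gamma$ fixes the trivial character and induces an automorphism of the finite Dynkin diagram. This automorphism has order 3 in the last row and order 2 in the others [Sl]. Explicitly, it inverts the cyclic groups, and in the remaining rows it permutes the nontrivial linear characters nontrivially. Part 2 now follows from Theorems A and B and the description of the type in §3.1.

For part 1, note that a graph automorphism fixes $\delta$, and so preserves the degrees of characters. It therefore sends the trivial character to a linear character $\vartheta$. After multiplication by $\vartheta^{-1}$, it becomes an automorphism of the finite Dynkin diagram.

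Every automorphism of the finite diagram is induced by conjugation by a finite-order element $g\in SL_2(\mathbb C)$ normalizing $\Gamma$. The table shows this except in type $D_4$. There, the binary octahedral group induces all of $S_3$ on the three nontrivial linear characters of the quaternion group.

Hence our graph automorphism is $f\mapsto f\circ\varphi$, where $\varphi(a)=\vartheta(a)\,gag^{-1}$ is a finite-order automorphism of the algebra $\mathbb C\Gamma$. Let $\nu$ be the sign of $\theta$, and choose $k$ with $\varphi^k=1$ and $\nu^k=1$. The crossed product $B=\mathbb C\Gamma\rtimes_\varphi\mathbb Z/k$ is a twisted group algebra of $G=\Gamma\rtimes\mathbb Z/k$ as in §4.1, and $\xi$ is $G$-invariant. Theorems A and B apply. ∎

**Remark.** The twists in Corollary C(1) are exactly the automorphisms of $L$ that preserve both the McKay form and the standard form. Indeed, such a map is a signed permutation of the irreducible characters. Adjacent nodes must carry equal signs, and the graph is connected.

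A description of the kind in Theorem B cannot exist for all twists. Take type $E_8$, and let $\theta$ fix $\delta$ and act on $Q$ as the tenth power of a Coxeter element. Then $\mathcal R^\theta$ has four polynomial generators in degree $k/3$ and one in degree $k$. A tensor product of regraded rings of Schur functions and $Q$-functions always has at least as many generators in degree $3m$ as in degree $m$. So no such product has the graded dimension of $\mathcal R^\theta$. This is why Theorem A is formulated on the subspaces $\mathcal R_n^\theta\subset R(\Gamma_n)$.
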